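# Complete counter skin-effect and the minimal impurity strength in the Hatano–Nelson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a Hatano–Nelson chain, one impurity of strength $t_R-t_L$ cancels the skin effect of one eigenstate. We ask how strong real on-site impurities must be to cancel it for all eigenstates. We prove an inequality, valid for every chain length and impurity pattern, which forces the mean-square strength to be at least $2t_R(t_R-t_L)$. The same threshold is necessary for a long ring to have a real spectrum. The bound is attained for every length when $t_R/t_L\ge1000$, and for infinitely many lengths when $t_R/t_L\ge100$. In the optimal chains we construct, every mode is flat on one side of its center up to subexponential factors, which we call the *complete counter skin-effect*. The bound is also asymptotically attained as $t_R/t_L\to1$, and it lies within $2t_Lt_R$ of the true threshold for all parameters.

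## I. Introduction

Hatano and Nelson introduced their asymmetric hopping model in 1996 to describe the competition between a drift and a pinning potential [1]. Without the potential, and under open boundary conditions (OBC), the drift pushes all right eigenvectors to one end of the chain. This is the non-Hermitian skin effect (NHSE) [2]. Under periodic boundary conditions (PBC), the drift makes the spectrum complex.

A single defect can hold back one state. Leumer and Bercioux solved the chain with one impurity and found that, at strength $\delta=\pm(t_R-t_L)$, the impurity mode becomes flat on one side [3]. They named this the impurity-induced counter skin-effect (ICSE) and discussed many impurities as an outlook. Davies *et al.* analyzed the same single-defect transition [4], and De Bruijn and Hiltunen extended it to periodic tridiagonal chains [5]. In these settings the band states remain skin modes.

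Potentials that fill the chain can hold back all states. For random potentials the outcome is governed by the Lyapunov exponent [6,7], and disorder can also be tailored to host a prescribed eigenstate [8]. The closest exact benchmark is due to Jiang *et al.* [9]. For the Aubry–André potential $2\Delta\cos(2\pi\beta j)$, the NHSE ends at $\Delta=t_R$, where one of the two decay rates of the states vanishes. This corresponds to a mean-square strength $2t_R^2$. These works treat chosen families of potentials. To our knowledge, the threshold over *all* potentials has not been determined.

Here we bound that threshold from below and show that the bound is sharp for strong and for weak non-reciprocity. Section II defines the model and our measure of the NHSE. Section III states the results, and Sec. IV discusses what remains open. All proofs are in the Supplemental Material (SM).

## II. Model and Formalism

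We place a real impurity $\delta_j$, possibly zero, on each of $N\ge2$ sites:

$$
H=\sum_{j=1}^{N-1}\big(t_L|j\rangle\langle j+1|+t_R|j+1\rangle\langle j|\big)+\sum_{j=1}^N\delta_j|j\rangle\langle j| .\tag{1}
$$

We take $t_R>t_L>0$ and write

$$t=\sqrt{t_Lt_R},\qquad g=\tfrac12\ln(t_R/t_L),\qquad S=\sum_j\delta_j^2 .$$

The imaginary gauge transformation [1] maps $H$ to a real symmetric matrix $J$ with hopping $t$ and diagonal $\delta_j$. Its eigenvalues $E_i$ are simple. If $\phi_i$ are its normalized real eigenvectors, the biorthonormal eigenvectors of $H$ are

$$
\psi_{R,i}(n)=e^{g(n-i)}\phi_i(n),\qquad \psi_{L,i}(n)=e^{-g(n-i)}\phi_i(n).\tag{2}
$$

With $P(E)=\det(E-H)$, the end-to-end Green's function is $t_R^{N-1}/P(E)$. Its exponential growth is a standard signature of non-reciprocal amplification [10]. We define the *gain* of a mode as the modulus of its residue:

$$
G_i=|\psi_{R,i}(N)\psi_{L,i}(1)|=\frac{t_R^{N-1}}{|P'(E_i)|},\qquad \mathcal G=\sum_iG_i .\tag{3}
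$$

This is the identity behind the Herbert–Jones–Thouless formula [11]. A Hermitian chain has $\mathcal G\le1$ by the Cauchy–Schwarz inequality.

The NHSE pulls the left and right eigenvectors apart, making $\|\psi_{R,i}\|\|\psi_{L,i}\|$ exponentially large. We call a family of chains with $N\to\infty$ *skin-free* if

$$\max_i\|\psi_{R,i}\|\|\psi_{L,i}\|=e^{o(N)} .$$

This also excludes pile-ups at internal interfaces, and it implies $\mathcal G\le e^{o(N)}$. The threshold $s_{\min}$ is the infimum of $\liminf S/N$ over all skin-free families. We compare it with

$$
s_0=2t_R(t_R-t_L).\tag{4}
$$

## III. Results

*Limiting cases.—* Without impurities,

$$
G_k=e^{g(N-1)}\frac{2}{N+1}\sin^2\frac{k\pi}{N+1},\qquad \mathcal G=e^{g(N-1)} .\tag{5}
$$

One impurity deep in the bulk binds a state of $J$ with decay rate $\eta$, where $2t\sinh\eta=|\delta|$. Its gain scales as $e^{(g-\eta)N}$. The exponent vanishes at $|\delta|=t_R-t_L$, the ICSE condition of Ref. [3].

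*Lower bound for OBC.—* **Result 1.** Every chain (1) satisfies

$$
\mathcal G\ge\Big(\frac{t_R}{\Lambda}\Big)^{N-1},\qquad \Lambda^2=t_Lt_R+\frac{S}{2(N-1)} .\tag{6}
$$

Equality holds if and only if the spectrum is $\{2\Lambda\cos\frac{k\pi}{N+1}\}_{k=1}^N$. In particular,

$$
\mathcal G\le1\quad\Longrightarrow\quad S\ge(N-1)s_0 ,\tag{7}
$$

and $s_{\min}\ge s_0$.

Below the threshold, the NHSE affects a finite fraction of the spectrum. If the $\delta_j$ are uniformly bounded and $S/N\le s<s_0$, there is $c>0$ such that at least $cN$ modes have $G_i\ge e^{cN}$ for all large $N$.

Equation (6) also holds for positive bond-dependent hoppings, as in the non-reciprocal Su–Schrieffer–Heeger chain. One replaces $t_R$ by its geometric mean and $t_Lt_R$ by its arithmetic mean over the bonds.

*Lower bound for PBC.—* If the chain is closed into a ring with $N\ge3$ and all its eigenvalues are real, then

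$$
S\ge2(N-1)(8N)^{-1/N}t_R^2-2Nt_Lt_R=Ns_0-O(\ln N).\tag{8}
$$

Thus $s_0$ also bounds the disorder needed for complete pinning in the setting of Ref. [1], whatever its correlations.

*Complete counter skin-effect.—* **Result 2.** Suppose that $t_R/t_L\ge1000$, or that $t_R/t_L\ge100$ and $N+1\ge5$ is a Fibonacci number. Then there are real impurities with $|\delta_j|<2t_R$ such that

$$
\operatorname{spec}H=\Big\{2t_R\cos\frac{k\pi}{N+1}\Big\}_{k=1}^N,\qquad \mathcal G=1,\qquad S=(N-1)s_0 .\tag{9}
$$

The modes can be labeled by the sites so that, for every $i$,

$$
\begin{aligned}
Q^{-1}\le|\psi_{R,i}(n)|+|\psi_{R,i}(n+1)|&\le Q &&(i\le n<N),\\
|\psi_{R,i}(n)|&\le Q\,e^{-2g(i-n)} &&(n\le i).
\end{aligned}\tag{10}
$$

Here $Q=\exp(C\ln^2N)$ with an absolute constant $C$. These chains are skin-free.

Each mode therefore decays to the left of its own site and has neither exponential growth nor exponential decay to the right. This is the ICSE for all $N$ modes at once, at the least strength that Eq. (7) allows. Moreover, the forward Green's function $t_R^{N-1}/P(E)$ equals that of a clean Hermitian chain with hopping $t_R$ at every energy.

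Equation (9) is an additive inverse eigenvalue problem. Classical sufficient conditions for a real solution require all level spacings to exceed the hopping [12], which fails here for large $N$. Pöschel showed by a KAM iteration that, on the infinite lattice and for sufficiently small hopping, it is enough to place close energies far apart [13]. We borrow that idea, and obtain an explicit finite-size criterion from one fixed-point argument for the spectral weights.

*Threshold in the thermodynamic limit.—* **Result 3.** The threshold satisfies

$$
\begin{aligned}
&s_{\min}=s_0 &&\text{for } t_R/t_L\ge100,\\
&s_{\min}/s_0\to1 &&\text{as } t_R/t_L\to1,\\
&s_0\le s_{\min}\le\min\{s_0+2t_Lt_R,\ e\,s_0\} &&\text{for all } t_R>t_L .
\end{aligned}\tag{11}
$$

The first line follows from Results 1 and 2. The other two use sequences of periodic blocks.

The Aubry–André threshold [9] equals $s_0+2t_Lt_R$. It is thus close to optimal, though not optimal, at strong non-reciprocity. At weak non-reciprocity it stays near $2t^2$, whereas $s_{\min}\simeq4gt^2$ tends to zero. Weak uncorrelated disorder of variance $s$ has Lyapunov exponent $s/(8t^2\sin^2k)$ to leading order [14]. It therefore needs at least about $8gt^2$, twice the optimum.

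## IV. Conclusions

We have extended the ICSE from one mode to the whole spectrum and bounded the impurity strength that this requires. No real pattern removes the NHSE below the mean-square strength $2t_R(t_R-t_L)$. At strong non-reciprocity this value is exactly the threshold, and it is reached by chains in which every mode has a plateau. At weak non-reciprocity it is the threshold to leading order.

For $1<t_R/t_L<100$ we have proved the bounds in Eq. (11), but not the equality $s_{\min}=s_0$. We conjecture that Eq. (9) has a real solution for all $N$ and all $t_R>t_L$. This is true for $N=2$ and $N=3$, with $\delta=\sqrt{s_0/2}\,(1,-1)$ and $\delta=\sqrt{s_0}\,(1,0,-1)$. Impurities with gain or loss, which Ref. [3] allows, are not covered by our results.

---

# Supplemental Material

## I. Lower bound

### A. Open boundary conditions

A Jacobi matrix is a real symmetric tridiagonal matrix with positive off-diagonal entries $a_j$. Let $P_I$ be the characteristic polynomial of its restriction to an interval $I$ of sites, with $P_\emptyset=1$. Taking residues in Cramer's rule gives, for $n\le n'$,

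$$
\phi_i(n)\phi_i(n')=a_n\cdots a_{n'-1}\,\frac{P_{[1,n-1]}(E_i)\,P_{[n'+1,N]}(E_i)}{P'(E_i)} .\tag{SE1}
$$

We first show that any distinct reals $E_1,\dots,E_N$ satisfy

$$
\sum_iE_i^2\ge2(N-1)\,W^{-2/(N-1)},\qquad W=\sum_i\prod_{j\ne i}|E_i-E_j|^{-1}.\tag{SE2}
$$

The proof combines the mirror-symmetric reconstruction of Ref. [15] with a trace estimate used for periodic matrices in Ref. [16].

Any distinct reals and positive weights of sum one are the eigenvalues and squared first eigenvector components of a unique Jacobi matrix [15]. Let $\tilde J$ be the matrix with eigenvalues $E_i$ and weights $w_i=1/(W|P'(E_i)|)$. By Eq. (SE1),

$$
1=\sum_i\tilde\phi_i(N)^2=\Big(\prod_j\tilde a_j\Big)^2\sum_i\frac1{w_iP'(E_i)^2}=\Big(W\prod_j\tilde a_j\Big)^2 .
$$

The arithmetic–geometric mean inequality then gives

$$
\sum_iE_i^2=\sum_j\tilde J_{jj}^2+2\sum_j\tilde a_j^2\ge2(N-1)W^{-2/(N-1)} .
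$$

For the chain (1), $\sum_iE_i^2=\operatorname{tr}J^2=2(N-1)\Lambda^2$ and $\mathcal G=t_R^{N-1}W$. This proves Eq. (6). Both identities persist for bond-dependent hoppings with the stated means.

Equality forces $\tilde J$ to have zero diagonal and constant hopping $\Lambda$, which gives the stated spectrum. Conversely, for that spectrum Eq. (SE1) applied to the uniform chain gives $W=\Lambda^{-(N-1)}$.

### B. Number of skin modes

Let $w$ bound the spectral width uniformly in $N$. Suppose that only $n_0<cN$ modes have $G_i\ge e^{cN}$, and delete their energies. The remaining $N'=N-n_0$ energies have

$$
W\le Ne^{cN}(w/t_R)^{n_0}\,t_R^{-(N'-1)} .
$$

Applying Eq. (SE2) to them gives $s+2t^2\ge2t_R^2[1-O(c)]-o(1)$. For small $c$ and large $N$, this contradicts $s<s_0=2t_R^2-2t^2$.

### C. Periodic boundary conditions

The characteristic polynomial of the ring is $D(E)-c_+$, where $c_+=t_R^N+t_L^N$ and $D$ depends on the hoppings only through $t_Lt_R$. The Hermitian antiperiodic ring with hopping $t$ has characteristic polynomial $D(E)-c_-$, where $c_-=-2t^N$.

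Suppose both polynomials have only real roots. A multiple zero of $D'$ would be a root of both, so the zeros of $D'$ are simple. The local maxima of $D$ are at least $c_+$, and its local minima are at most $c_-$. Hence $D-c$ has $N$ simple real roots $E_i(c)$ for $c_-<c<c_+$.

For $N\ge3$, the sum $\sum_iE_i(c)^2=S+2Nt^2=:R^2$ does not depend on $c$. The roots sweep disjoint subintervals of $[-R,R]$ with speeds $1/|D'(E_i)|$. Therefore $\int_{c_-}^{c_+}W(c)\,dc\le2R$. With Eq. (SE2),

$$
t_R^N\le c_+-c_-\le2R\Big(\frac{R^2}{2(N-1)}\Big)^{(N-1)/2}\le\sqrt{8N}\,\Big(\frac{R^2}{2(N-1)}\Big)^{N/2},
$$

which is Eq. (8).

## II. Complete ICSE

### A. Inverse problem

Let $E_1,\dots,E_N$ be distinct reals in any order. For $i\le n<j$, define

$$
b^{(n)}_{ij}=\frac{t^{\,j-i}}{|E_i-E_j|\prod_{i<k\le n}|E_i-E_k|\prod_{n<k<j}|E_j-E_k|} .
$$

**Lemma 1.** Suppose that

$$
\sum_{i\le n<j}\big(b^{(n)}_{ij}\big)^2\le\frac1{2e}\qquad\text{for each } n=1,\dots,N-1.\tag{SE3}
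$$

Then some Jacobi matrix with constant hopping $t$ has the eigenvalues $E_i$. For $i\le n<j$, its eigenvectors obey

$$
\sum_{k>n}\phi_i(k)^2\le e\sum_{j'>n}\big(b^{(n)}_{ij'}\big)^2,\qquad
\sum_{k\le n}\phi_j(k)^2\le e\sum_{i'\le n}\big(b^{(n)}_{i'j}\big)^2 .\tag{SE4}
$$

*Proof.* Put weights $w_i>0$ at the points $E_i$, and let $p_0,\dots,p_{N-1}$ be the orthonormal polynomials. Let $\tau_n$ be the Gram determinant of $1,E,\dots,E^{n-1}$, with $\tau_0=1$. The associated Jacobi matrix has eigenvalues $E_i$ and satisfies [17]

$$\phi_i(k)=\sqrt{w_i}\,p_{k-1}(E_i),\qquad a_n^2=\tau_{n-1}\tau_{n+1}/\tau_n^2 .$$

Fix $n$, and let $\ell_1,\dots,\ell_n$ be the Lagrange polynomials of the nodes $E_1,\dots,E_n$. Set $d_i=\prod_{k<i}|E_i-E_k|$. Changing from monomials to the Lagrange basis gives

$$
\tau_n=\det(1+BB^{T})\prod_{i\le n}w_id_i^2,\qquad B_{ij}=\sqrt{w_j/w_i}\;\ell_i(E_j)\quad(i\le n<j).
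$$

For $x\in[0,\tfrac12]^{N-1}$, with $x_0=x_N=0$, choose

$$w_i=t^{2(i-1)}d_i^{-2}e^{x_{i-1}-x_i}.$$

Cancelling common factors shows that $t^{j-i}|\ell_i(E_j)|\,d_i/d_j=b^{(n)}_{ij}$. Hence

$$
B_{ij}^2=e^{x_{j-1}-x_j-x_{i-1}+x_i}\big(b^{(n)}_{ij}\big)^2\le e\,\big(b^{(n)}_{ij}\big)^2 .
$$

The continuous function $\Phi_n(x)=\ln\det(1+BB^T)$ thus satisfies $0\le\Phi_n\le\operatorname{tr}BB^T\le\frac12$. By Brouwer's theorem, $\Phi=(\Phi_1,\dots,\Phi_{N-1})$ has a fixed point. With $\Phi_N=0$, we have there

$$\tau_n=t^{n(n-1)}e^{\Phi_n(x)-x_n}=t^{n(n-1)}\qquad(1\le n\le N),$$

so every $a_n$ equals $t$.

Now split the orthogonal matrix $O_{ik}=\phi_i(k)$ into blocks at row and column $n$. Lagrange interpolation of $p_0,\dots,p_{n-1}$ gives $O_{21}=B^TO_{11}$, so $O_{11}$ is invertible. Orthogonality of the columns then gives $O_{12}=-BO_{22}$. Since $\|O_{11}\|,\|O_{22}\|\le1$, Eq. (SE4) follows. ∎

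### B. Ordering of the energies

Let $M=N+1$ and $\alpha=(\sqrt5-1)/2$. Let $k_n$ be the rank of the fractional part $\{n\alpha\}$ among $\{\alpha\},\dots,\{N\alpha\}$. We assign to site $n$ the energy

$$E_n=2t_R\cos\theta_n,\qquad \theta_n=\pi k_n/M .$$

We claim that

$$
|\theta_n-\theta_m|\ge\frac{\pi\kappa}{|n-m|},\tag{SE5}
$$

with $\kappa=1/5$ for all $N$, and with $\kappa=3/8$ if $M\ge5$ is a Fibonacci number.

Write $F_1=F_2=1,\dots$ for the Fibonacci numbers and $\|\cdot\|$ for the distance to the nearest integer. Let $q=|n-m|$, and choose $v$ and $u$ with $F_v\le q<F_{v+1}$ and $F_u\le M<F_{u+1}$.

The best-approximation property of continued fractions gives $\|q\alpha\|\ge\alpha^v\ge\alpha^2/q$. The first $F_u$ points $\{j\alpha\}$, starting at $j=0$, cut the circle into gaps of lengths $\alpha^{u-1}$ and $\alpha^{u-2}$. Since $M<\alpha^{-u-1}/\sqrt5$,

$$
\frac{|k_n-k_m|}{M}\ge\frac{\alpha^2}{q\,M\alpha^{u-2}}>\frac{\sqrt5\,\alpha^5}{q}>\frac1{5q}.
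$$

If $M=F_u$, then $|n\alpha-nF_{u-1}/F_u|<\alpha^u<1/(2M)$, so $k_n\equiv nF_{u-1}\pmod M$. Best approximation for $F_{u-1}/F_u$ gives $|k_n-k_m|\ge F_{u-v}$. As is known for Fibonacci lattices [18], it follows that

$$q\,|k_n-k_m|\ge F_vF_{u-v}\ge F_{u-2}\ge3M/8\qquad(u\ge5).$$

We also need equidistribution. Among $L+1$ consecutive terms of $\{n\alpha\}$, the number in any interval differs from $L+1$ times its length by $O(\ln(L+2))$ [19]. In particular, $k_n/M=\{n\alpha\}+O(\ln M/M)$. Hence the ordered angles $\vartheta_0<\dots<\vartheta_L$ of any $L+1$ consecutive sites satisfy

$$
|\vartheta_l-\pi l/L|\le\pi D_L/L,\qquad D_L=O(\ln(L+2)).\tag{SE6}
$$

### C. Products of energy differences

For such a window with $L\ge1$, we bound

$$\Pi=\prod_{l\ne m}|2\cos\vartheta_m-2\cos\vartheta_l|=\prod_{l\ne m}4\sin\frac{|\vartheta_l-\vartheta_m|}2\,\sin\frac{\vartheta_l+\vartheta_m}2 .$$

By reflection, we may assume $m\le L/2$. Set

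$$h(j)=\max(\kappa j,\ j-2D_L),\qquad j_l=\min(l+m,\ 2L-l-m).$$

Equations (SE5) and (SE6) give $|\vartheta_l-\vartheta_m|\ge\pi h(|l-m|)/L$. They also show that $\vartheta_l+\vartheta_m$ is at least $\pi h(j_l)/L$ away from $0$ and $2\pi$. Each factor of $\Pi$ is therefore at least $f(|l-m|)f(j_l)$, for any positive $f$ with $f(j)\le2\sin[\pi h(j)/2L]$.

As $l$ varies, the $2L$ arguments run twice through $1,\dots,L$, except that for $m\ge1$ the pair $(2m,L)$ is replaced by $(m,L-m)$. Thus

$$
\Pi\ge\rho\prod_{j=1}^Lf(j)^2,\qquad \rho=\frac{f(m)f(L-m)}{f(2m)f(L)},
$$

with $\rho=1$ for $m=0$. Concavity of the sine allows two choices of $f$.

First take $f(j)=\sigma j/L$, where $\sigma=2\sin(\pi\kappa/2)$. Then $\rho\ge1/4$, and $L!\ge\sqrt{2\pi L}\,(L/e)^L$ gives

$$
\Pi\ge\omega_L(\sigma/e)^{2L},\qquad \omega_L=\pi L/2 .\tag{SE7}
$$

We set $\omega_0=1$ to include the empty product.

Next take $f(j)=[h(j)/j]\,2\sin(\pi j/2L)$. Then $\rho\ge\kappa^2/4$ and $\prod_j2\sin(\pi j/2L)=2\sqrt L$. Moreover,

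$$\sum_{j\le L}\ln\frac{j}{h(j)}\le4D_L\ln\frac1\kappa+\sum_{4D_L<j\le L}\frac{4D_L}{j}.$$

Hence

$$
\Pi\ge\exp[-C\ln^2(L+2)] .\tag{SE8}
$$

### D. Existence of the impurities

Put $p=n-i$, $q=j-n-1$, $l=p+q$, and $z=e^4t_L/(\sigma^4t_R)$. By Eq. (SE5),

$$
|E_i-E_j|\ge4t_R\sin^2\frac{\theta_i-\theta_j}{2}\ge\frac{t_R\,\sigma^2}{(j-i)^2}.\tag{SE9}
$$

Together with Eq. (SE7), this gives

$$\big(b^{(n)}_{ij}\big)^2\le e^{-4}z^{l+1}\,\frac{(l+1)^4}{\omega_p^2\omega_q^2}.$$

For $p,q\ge1$ we have $(pq)^{-2}\le2(p^{-2}+q^{-2})/l^2$. Therefore, for $l\ge1$,

$$
\sum_{p+q=l}\frac1{\omega_p^2\omega_q^2}\le\frac1{l^2}\Big(\frac8{\pi^2}+\frac{32}{3\pi^2}\Big)<\frac2{l^2}.
$$

Assume $z\le3/8$. Using $(l+1)^4/l^2\le l^2+4l+6+5/l$ and summing each series,

$$\sum_{l\ge1}\frac{(l+1)^4}{l^2}z^l\le2.112+3.84+3.6+5\ln\tfrac85<12 .$$

The sum in Eq. (SE3) is then at most $\frac38\cdot25\,e^{-4}<0.172<1/(2e)$.

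The assumption $z\le3/8$ reads $t_R/t_L\ge8e^4/(3\sigma^4)$, and $8e^4/3<145.6$. For $\kappa=1/5$ we have $\sigma^4=\alpha^4>0.1458$, so $t_R/t_L\ge1000$ suffices. For $\kappa=3/8$ we have $\sigma^4>1.52$, so $t_R/t_L\ge100$ suffices.

Lemma 1 now provides $J$, whose diagonal we take as $\delta_j$. The values of $S$ and $\mathcal G$ in Eq. (9) follow from $\operatorname{tr}J^2$ and Result 1. Finally, $|\delta_j|\le\|J\|<2t_R$.

### E. Eigenvector profiles

Below, $Q=\exp(C\ln^2N)$, and the absolute constant $C$ may grow from line to line. Equations (SE8) and (SE9) give $b^{(n)}_{ij}\le Qe^{-g(j-i)}$. By Eq. (SE4),

$$
|\phi_i(n)|\le Q\,e^{-g|n-i|}.\tag{SE10}
$$

This proves the upper bounds in Eq. (10). It also gives $\|\psi_{R,i}\|\|\psi_{L,i}\|\le Q$, so the chains are skin-free.

For the lower bound, the spectrum (9) fixes $G_i=(2/M)\sin^2\theta_i\ge8/M^3$. Since $|\psi_{L,i}(1)|\le Q$, we obtain $|\psi_{R,i}(N)|\ge Q^{-1}$.

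Let $i\le n<N$, and let $\chi$ equal $\phi_i$ on the sites $1,\dots,n$ and zero elsewhere. Equations (SE3) and (SE4) give $\langle\phi_i,\chi\rangle\ge\frac12$. For $j\ne i$, summation by parts gives

$$
(E_i-E_j)\langle\phi_j,\chi\rangle=t\,[\phi_j(n)\phi_i(n+1)-\phi_i(n)\phi_j(n+1)] .
$$

Expanding $\chi(N)=0$ in the eigenbasis yields

$$\tfrac12|\phi_i(N)|\le\sum_{j\ne i}|\langle\phi_j,\chi\rangle\,\phi_j(N)| .$$

We have $|\phi_j(k)\phi_j(N)|\le Qe^{-g(N-k)}$ by Eq. (SE10), and $t/|E_i-E_j|\le e^{-g}N^2/\sigma^2$ by Eq. (SE9). Thus

$$|\phi_i(N)|\le Qe^{-g(N-n)}\big(|\phi_i(n)|+|\phi_i(n+1)|\big).$$

Multiplying by $e^{g(N-i)}$ and using $|\psi_{R,i}(N)|\ge Q^{-1}$ completes the proof of Eq. (10).

## III. Threshold in the thermodynamic limit

In this section $t=1$.

### A. Sequences of periodic blocks

Averaging Lyapunov exponents by joining periodic blocks is a device known from Ref. [20]. We need a version that controls every eigenvector of a finite chain.

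**Lemma 2.** Take finitely many real periodic potentials, with Lyapunov exponents $\gamma_k(E)$ in the symmetric chain and mean squares $s_k$. Let $p_k>0$ be weights of sum one. If $\gamma(E)=\sum_kp_k\gamma_k(E)\ge g$ for all real $E$, then $s_{\min}\le\sum_kp_ks_k$.

*Proof.* We use three standard facts about the integrated density of states $\nu_k$ of a periodic potential [14,17]:

- It is Hölder continuous with exponent $1/2$.
- It satisfies $\gamma_k(E)=\int\ln|E-E'|\,d\nu_k(E')$.
- An open block of length $L$ has $L\nu_k(E)+O(1)$ eigenvalues below $E$, uniformly in $E$.

Put $\nu=\sum_kp_k\nu_k$. Fill the chain by cycling through blocks of lengths $\lfloor p_k\sqrt N\rfloor$. Then add independent on-site terms, uniform in $[0,1/N]$.

Minami's estimate [21] applies to any fixed Hermitian $N\times N$ matrix plus independent diagonal entries with densities at most $\varrho$. It states that an interval of length $\lambda$ contains two or more eigenvalues with probability at most $(\varrho\lambda N)^2/2$. Here $\varrho=N$. Covering the spectrum with $O(N^5)$ overlapping intervals of length $2N^{-5}$, we find that all level spacings exceed $N^{-5}$ with probability $1-O(1/N)$. Fix such a realization. Then $S/N\to\sum_kp_ks_k$.

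Cutting a bond changes an eigenvalue count by at most two, and the added terms move eigenvalues by at most $1/N$. Every subchain $I$ therefore has $|I|\nu(E)+O(\sqrt N)$ eigenvalues below $E$. Summing $\ln\max(|E-E'|,1/N)$ over its eigenvalues $E'$ and integrating by parts gives $|I|\gamma(E)+O(\sqrt N\ln N)$, uniformly for bounded $E$. Hence

$$
\ln|P_I(E)|\le|I|\gamma(E)+O(\sqrt N\ln N),\qquad \ln|P'(E_i)|\ge N\gamma(E_i)-O(\sqrt N\ln N).
$$

The second bound holds because only $O(\sqrt N)$ other levels lie within $1/N$ of $E_i$, and none lies within $N^{-5}$.

Equation (SE1) now gives

$$|\phi_i(n)\phi_i(n')|\le\exp\big[-g|n-n'|+O(\sqrt N\ln N)\big].$$

By Eq. (2), the family is skin-free. ∎

### B. Arbitrary non-reciprocity

Take constant potentials $2\mu\cos\theta$, with $\theta$ uniform in $[0,\pi]$. The average of $\ln|x-2\mu\cos\theta|$ over $\theta$ is at least $\ln\mu$ for every real $x$. Therefore

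$$
\gamma(E)=\int_0^\pi\frac{dk}\pi\int_0^\pi\frac{d\theta}\pi\,\ln|E-2\cos k-2\mu\cos\theta|\ge\ln\mu ,
$$

and the mean square is $2\mu^2$. Finite grids in $\theta$ approximate these averages uniformly, because the Lyapunov exponent of the clean chain is uniformly continuous. Letting $\mu\downarrow e^g$ in Lemma 2 gives $s_{\min}\le2e^{2g}=s_0+2$.

For $g\ge\frac12$, this is below $e\,s_0$. For $g<\frac12$, give this family weight $2g$ with $\mu\downarrow\sqrt e$, and give the clean chain the remaining weight. Then $s_{\min}\le4eg\le e\,s_0$, since $s_0=2(e^{2g}-1)\ge4g$.

### C. Weak non-reciprocity

Fix a small $\epsilon>0$. Error constants below may depend on it. For $q\in[\epsilon,\frac\pi2-\epsilon]$ with $q/\pi$ rational, consider the grating

$$\delta_n=2v\sin q\,\cos(2qn),$$

whose mean square is $2v^2\sin^2q$. Let $E=2\cos k$, with $k=q+\xi v$ and $|\xi|\le\frac12-\epsilon$.

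Write a real solution as $\phi(n)=\operatorname{Im}(e^{\mathrm iqn}y_n)$ and $\phi(n-1)=\operatorname{Im}(e^{\mathrm iqn-\mathrm ik}y_n)$. The eigenvalue equation becomes

$$
y_{n+1}=e^{\mathrm i\xi v}\Big[y_n-\frac{\delta_n}{2\mathrm i\sin k}\big(y_n-e^{-2\mathrm iqn}\bar y_n\big)\Big].
$$

At first order in $v$, the non-oscillating increment is $v\mathcal Ay_n$, where $\mathcal Ay=\mathrm i\xi y-\frac{\mathrm i}2\bar y$. This real-linear map has eigenvalues $\pm(\frac14-\xi^2)^{1/2}$. The other first-order terms carry the factors $e^{\pm2\mathrm iqn}$ or $e^{-4\mathrm iqn}$, whose partial sums are bounded. Any $T=\lceil v^{-1/2}\rceil$ consecutive steps therefore act as $1+vT\mathcal A+O(v)$.

Let $y_\pm$ be the components in the eigenbasis of $\mathcal A$, which is uniformly well conditioned. For small $v$, these maps preserve the cone $|y_-|\le|y_+|$. Inside it they multiply $|y_+|$ by at least $1+vT(\frac14-\xi^2)^{1/2}-O(v)$. The Lyapunov exponent of the grating thus obeys

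$$
\gamma_q(E)\ge v\sqrt{\tfrac14-\xi^2}-O(v^{3/2}).\tag{SE11}
$$

Replacing $q$ by $\pi-q$ leaves the grating unchanged and gives the same bound at $-E$.

Average over a sufficiently fine uniform grid of such $q$, symmetric about $\pi/4$. The mean square is $v^2$. Since $\gamma_q\ge0$ and $\int_{-1/2}^{1/2}(\frac14-\xi^2)^{1/2}d\xi=\pi/8$, the averaged exponent is, for small $v$, at least $(1-\epsilon)v^2/4$ on $2\sin2\epsilon\le|E|\le2\cos2\epsilon$.

Three more potentials cover the remaining energies, each with exponent at least $\epsilon$:

- For $|E|\le4\epsilon$, take $\delta_n=5\epsilon(-1)^n$, which has $2\sinh\gamma=\sqrt{25\epsilon^2-E^2}\ge3\epsilon$.
- For $\pm E\ge2\cos2\epsilon$, take $\delta_n=\mp\epsilon$, which has $2\cosh\gamma\ge2+\epsilon-4\epsilon^2$.

Give each of these three the weight $g/\epsilon$. Give the gratings the remaining weight $1-3g/\epsilon$, with $v^2=4g(1+3\epsilon)$. For small $g$, the total exponent is at least $g$ at every energy, and Lemma 2 yields

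$$s_{\min}\le4g(1+3\epsilon)+27\epsilon g .$$

Since $s_{\min}\ge s_0\ge4g$ and $\epsilon$ is arbitrary, $s_{\min}/s_0\to1$ as $g\to0$. This completes the proof of Eq. (11).
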